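# A Short Proof that Invertible-Map Equivalence Is Not a Homomorphism Indistinguishability Relation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lichter, Pago, and Seppelt (CSL 2024) showed that, for $k\ge 6$, the $k$-pebble invertible-map equivalence over all primes cannot be described by counting homomorphisms from a class of graphs. Their argument adapts the lower bound proofs for rank logic and linear-algebraic logic to specially designed planar graphs. We give a short proof that uses none of these results and works for all $k\ge2$. Duplicator's matrices are obtained from one elementary lemma on units in a commutative group algebra. The only external ingredients are the characterisation of treewidth by havens and Maschke's theorem.

## 1 Introduction

Many relaxations of graph isomorphism can be expressed by counting homomorphisms. Call two graphs *homomorphism indistinguishable* over a class $\mathcal F$ if each member of $\mathcal F$ has equally many homomorphisms into both. The class of all graphs yields isomorphism [15], the planar graphs yield quantum isomorphism [16], and the graphs of treewidth less than $k$ yield equivalence in $k$-variable counting logic [10].

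Linear-algebraic logic [4] goes beyond counting logic by admitting all similarity-invariant operators on definable matrices. Its $k$-variable fragment induces the *invertible-map equivalence* $\equiv^{\mathrm{IM}}_{k,\mathbb P}$, where $\mathbb P$ is the set of all primes. Lichter, Pago, and Seppelt [14] proved the following theorem for $k\ge6$.

**Theorem 1.** *Let $k\ge2$. There is no graph class $\mathcal F$ such that $\equiv^{\mathrm{IM}}_{k,\mathbb P}$ coincides with homomorphism indistinguishability over $\mathcal F$.*

As they observed, this settles a question of Ó Conghaile and Dawar [18] on game comonads.

**Theorem 2.** *Let $k\ge2$. No finite-rank comonad on the category of graphs has $\equiv^{\mathrm{IM}}_{k,\mathbb P}$ as its co-Kleisli isomorphism relation on finite graphs.*

The proof in [14] is the only earlier one that we know. It first uses a theorem of Seppelt [21], together with the definability of the Cai–Fürer–Immerman (CFI) query in rank logic [5], to reduce the problem to finding equivalent CFI graphs over a planar base graph. For characteristic 2, it then transfers Lichter's recursive construction of similarity matrices from blurrers [13] to planar graphs that locally have large degree, girth, and connectivity. For odd characteristic, it proves that orbits are definable in counting logic and applies results of Dawar, Grädel, and Pakusa [4]. The characteristics are finally merged by an argument of Dawar, Grädel, and Lichter [3].

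We instead construct Duplicator's strategy from scratch, for all primes at once and over *every* base graph of treewidth at least $\lfloor 3k/2\rfloor$. A class $\mathcal F$ contradicting Theorem 1 must therefore have bounded treewidth. But homomorphism counts from such a class do not even determine the rank of the adjacency matrix over $\mathbb F_2$. Planarity, girth, blurrers, and definability of orbits play no role.

The main new step is Lemma 8. In each round, Duplicator has many local isomorphisms that fail to fit together, and she corrects them by units of a group algebra. In characteristic 2, the units are found by repairing one constraint at a time with the Frobenius map. Each repair multiplies the twist of the CFI graph by a power of two, which is why we work modulo a large power of two.

Several ideas come from earlier work. Using CFI graphs over $\mathbb Z_{2^i}$ with twist $2^{i-1}$, and playing orbit partitions on them, is due to Lichter [13]. Maschke's theorem was applied to this game in [4]. Moving the twist along a robber's strategy goes back to Dawar and Richerby [8], see also Neuen [17]. The homomorphism count in Lemma 5 is due to Roberson [20] over $\mathbb Z_2$ and to [14] in general. Our use of the Frobenius map is a finite version of the familiar fact that radical ideals of a perfect ring satisfy $I\cap J=IJ$; compare the gluing arguments for perfect schemes in [1]. Whatever we need of these ideas is proved below.

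## 2 Preliminaries

Graphs are finite, simple, and undirected. For a vertex $v$ or a vertex set $X$, we write $E(v)$ or $E(X)$ for the set of incident edges. We put $[n]=\{1,\dots,n\}$.

**Homomorphism indistinguishability.** The number of homomorphisms $F\to H$ is denoted by $\hom(F,H)$. We write $H\equiv_{\mathcal F}H'$ if $\hom(F,H)=\hom(F,H')$ for all $F\in\mathcal F$.

**Invertible-map equivalence.** We use the description of $\equiv^{\mathrm{IM}}_{k,\mathbb P}$ by the game of Dawar and Holm [6], see [4, 14]. It is played with $k$ pairs of pebbles on graphs $H$ and $H'$. Spoiler wins at once if their orders differ. A round has three steps.

1. Spoiler names a prime $p$ and an integer $d\geq1$ with $2d\le k$, and takes $2d$ pairs of pebbles in hand.
2. Duplicator provides partitions of $V(H)^d\times V(H)^d$ and of $V(H')^d\times V(H')^d$, a bijection $P\mapsto P'$ between their blocks, and an invertible $V(H')^d\times V(H)^d$ matrix $S$ over $\mathbb F_p$ with $S\chi^P=\chi^{P'}S$ for every block $P$. Here $\chi^P$ is the $0/1$ matrix with support $P$.
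3. Spoiler selects a block $P$ and places the pebbles in his hand on a tuple in $P$ and a tuple in $P'$.

Duplicator loses if she cannot move or if the pebbles do not form a partial isomorphism. We have $H\equiv^{\mathrm{IM}}_{k,\mathbb P}H'$ if and only if she can play forever, starting with no pebbles placed.

Let $\operatorname{rk}_2(H)$ be the rank of the adjacency matrix of $H$ over $\mathbb F_2$. For $k\ge2$,
$$H\equiv^{\mathrm{IM}}_{k,\mathbb P}H'\quad\Longrightarrow\quad \operatorname{rk}_2(H)=\operatorname{rk}_2(H').\tag{1}$$
Indeed, let Spoiler open with $p=2$ and $d=1$. In a winning reply, each $P\cup P'$ consists only of edges or only of non-edges. Summing $S\chi^P=\chi^{P'}S$ over the blocks of edges shows that the adjacency matrices are similar.

**Treewidth.** We need one direction of the duality theorem of Seymour and Thomas.

**Theorem 3** ([22]). *If $G$ has treewidth at least $t$, then there is a map $\beta$ that assigns to every $X\subseteq V(G)$ with $|X|\le t$ the vertex set $\beta(X)$ of a connected component of $G-X$, such that $X\subseteq Y$ implies $\beta(Y)\subseteq\beta(X)$.*

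Such a map is called a *haven*.

## 3 Homomorphisms to CFI Graphs over Cyclic Groups

Fix an integer $q\ge2$ and a graph $G=(V,E)$, not necessarily connected, and orient its edges arbitrarily. For $f\in\mathbb Z_q^E$, define $\partial f\in\mathbb Z_q^V$ by
$$\partial f(v)=\sum_{e\text{ leaving }v}f(e)-\sum_{e\text{ entering }v}f(e).$$
The entries of $\partial f$ sum to zero. The value $\partial f(v)$ is also defined if $f$ is given only on $E(v)$.

We identify a vertex with its unit vector in $\mathbb Z_q^V$. We identify a walk with the vector in $\mathbb Z_q^E$ that counts forward minus backward traversals of each edge. Thus a walk $f$ from $u$ to $v$ satisfies $\partial f=u-v$, and a walk avoiding the vertex set $X$ vanishes on $E(X)$.

The following is an oriented form of the construction in [2, 11, 20, 14].

**Definition 4.** The graph $\widehat G$ has as vertices all pairs $(v,\sigma)$ with $v\in V$ and $\sigma\in\mathbb Z_q^{E(v)}$. We call $v$ the *origin* of $(v,\sigma)$. Vertices $(u,\sigma)$ and $(v,\sigma')$ are adjacent if $uv\in E$ and $\sigma(uv)=\sigma'(uv)$. For $U\in\mathbb Z_q^V$, the *CFI graph* $G_U$ is the subgraph of $\widehat G$ induced by the vertices $(v,\sigma)$ with $\partial\sigma(v)=U(v)$.

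The group $\mathbb Z_q^E$ acts on $\widehat G$ by automorphisms, via the *shifts*
$$(v,\sigma)+f=(v,\sigma+f|_{E(v)}).$$
Tuples are shifted entrywise. Two properties are immediate.

- **(S1)** If $f$ vanishes on $E(v)$, then it fixes every vertex with origin $v$.
- **(S2)** If $\partial f(v)=U'(v)-U(v)$, then $f$ maps the vertices of $G_U$ with origin $v$ bijectively to those of $G_{U'}$ with origin $v$.

A *lift* of a homomorphism $\psi\colon F\to G$ to $G_U$ is a homomorphism $F\to G_U$ of the form $a\mapsto(\psi(a),\sigma_a)$.

**Lemma 5.** *For every graph $F$, we have $\hom(F,G_U)=\hom(F,G_0)$ if and only if every homomorphism $F\to G$ has a lift to $G_U$. In particular, if $\sum_vU(v)\ne0$, then $\hom(G,G_U)\neq\hom(G,G_0)$.*

*Proof.* Each homomorphism $F\to G_U$ is a lift of exactly one $\psi\colon F\to G$. The lifts of $\psi$ are the solutions of a linear system in the unknowns $\sigma_a(e)$, in which $U$ occurs only on the right-hand side. The lifts to $G_0$ solve the homogeneous system and form a group. The set of lifts to $G_U$ is empty or a coset of this group. Summing over $\psi$ gives the first assertion.

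A lift of the identity map of $G$ is a family $(\sigma_v)_{v\in V}$ that agrees on common edges. It thus defines a vector $f$ with $\partial f=U$, which forces $\sum_vU(v)=0$. ∎

Next we show that homomorphism counts from graphs of bounded treewidth do not determine $\operatorname{rk}_2$. The first half of the proof is a special case of a result in [17]. The second half is a variant of the observation that ranks distinguish CFI graphs [5, 12].

**Lemma 6.** *For every $t\ge2$, there are graphs $H$ and $H'$ with $\operatorname{rk}_2(H)\ne\operatorname{rk}_2(H')$ such that $\hom(F,H)=\hom(F,H')$ for all $F$ of treewidth less than $t$.*

*Proof.* Let $q=2$, let $G$ arise from $K=K_{t+1}$ by subdividing every edge once, and let $r_0\in V(K)$. We take $H=G_0$ and $H'=G_{r_0}$. The graph $G$ is connected and has treewidth at least $t$. Let $\beta$ be a haven as in Theorem 3.

*Homomorphism counts.* Let $F$ have a rooted tree decomposition with bags $B_x$ of size at most $t$. By Lemma 5, it suffices to lift a given $\psi\colon F\to G$ to $G_{r_0}$. For every node $x$, pick $r_x\in\beta(\psi(B_x))$. We define walks $f_x$ from $r_0$ to $r_x$, choosing the one for the root arbitrarily. If $y$ is a child of $x$, then $r_x$ and $r_y$ both lie in $\beta(\psi(B_x\cap B_y))$, and we obtain $f_y$ by extending $f_x$ inside this set. Now map
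$$a\mapsto\big(\psi(a),\,f_x|_{E(\psi(a))}\big)\qquad\text{for }a\in B_x.$$
The image is a vertex of $G_{r_0}$, since $\partial f_x=r_0-r_x$ and $\psi(a)\ne r_x$. It does not depend on $x$, since the nodes whose bags contain $a$ form a subtree, along which the extensions avoid $\psi(a)$. Adjacent vertices of $F$ share a bag, so the map is a homomorphism.

*Ranks.* Let $U\in\{0,r_0\}$. The graph $G_U$ is bipartite. One side consists of the pairs $(v,\sigma)$, where $v\in V(K)$ and $\sigma$ assigns bits with sum $U(v)$ to the edges of $K$ at $v$. The other side consists of two vertices $(e,b)$, $b\in\mathbb F_2$, for each $e\in E(K)$. The vertices $(v,\sigma)$ and $(e,b)$ are adjacent if $v\in e$ and $\sigma(e)=b$. Let $M_U$ be the biadjacency matrix with columns indexed by the $(e,b)$. Then $\operatorname{rk}_2(G_U)=2\operatorname{rank}M_U$.

Every vector $z$ indexed by the columns can be written uniquely as $z(e,b)=\alpha_e+\lambda_eb$. It lies in $\ker M_U$ if and only if
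$$\sum_{e\ni v}\big(\alpha_e+\lambda_e\sigma(e)\big)=0\qquad\text{for all rows }(v,\sigma).$$
Flipping two bits of $\sigma$ shows that $\lambda_e=\lambda_{e'}$ whenever $e$ and $e'$ meet, so all $\lambda_e$ have a common value $\lambda$. The condition then reads $\sum_{e\ni v}\alpha_e=\lambda U(v)$ for all $v\in V(K)$. For $U=r_0$, summing over $v$ gives $\lambda=0$. Hence $\ker M_{r_0}\subseteq\ker M_0$. The inclusion is strict, as witnessed by $\alpha=0$ and $\lambda=1$. So the ranks differ. ∎

## 4 Invertible-Map Equivalence over Base Graphs of Large Treewidth

We first state the central lemma and deduce Theorem 1 from it. The rest of the section proves the lemma.

**Lemma 7.** *Let $k\ge2$ and let $G$ be a graph of treewidth at least $\lfloor3k/2\rfloor$. There are a vertex $r_0$ and a power of two $c$ such that the CFI graphs over $\mathbb Z_{2c}$ satisfy $G_0\equiv^{\mathrm{IM}}_{k,\mathbb P}G_{cr_0}$.*

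*Proof of Theorem 1.* Suppose that $\equiv^{\mathrm{IM}}_{k,\mathbb P}$ coincides with $\equiv_{\mathcal F}$, and let $t=\lfloor3k/2\rfloor$. If some $G\in\mathcal F$ had treewidth at least $t$, then Lemma 7 would give $G_0\equiv_{\mathcal F}G_{cr_0}$, whereas $\hom(G,G_0)\ne\hom(G,G_{cr_0})$ by Lemma 5. So all graphs in $\mathcal F$ have treewidth less than $t$. The two graphs from Lemma 6 are therefore $\equiv_{\mathcal F}$-equivalent. By (1), they are not $\equiv^{\mathrm{IM}}_{k,\mathbb P}$-equivalent, a contradiction. ∎

The argument applies to every equivalence relation that determines $\operatorname{rk}_2$ and is implied by $\equiv^{\mathrm{IM}}_{k,\mathbb P}$ for some $k$. In particular, it covers the restriction to one-dimensional interpretations considered in [14].

We now turn to the algebraic core. For an additively written abelian group $A$, the group algebra $\mathbb F_p[A]$ has basis elements $[a]$ for $a\in A$, with $[a][b]=[a+b]$.

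**Lemma 8.** *Let $A$ be a finite abelian $2$-group with subgroups $A_1,\dots,A_n$, and let $g_{ij}\in A$ satisfy*
$$g_{ij}+g_{jl}-g_{il}\in A_i+A_j+A_l\qquad\text{for all }i,j,l\in[n].\tag{2}$$
*Let $p$ be a prime, let $R=\mathbb F_p[A]$, and let $I_i$ be the ideal generated by all $[a]-1$ with $a\in A_i$. For every power of two $c\ge2^{n^3}$, there are units $s_1,\dots,s_n\in R$ with*
$$s_i\equiv[cg_{ij}]\,s_j\pmod{I_i+I_j}\qquad\text{for all }i,j\in[n].$$

*Proof.* By (2), for every integer $m$,
$$[mg_{ij}][mg_{jl}]\equiv[mg_{il}]\pmod{I_i+I_j+I_l}.\tag{3}$$

*Case 1: $p$ is odd.* By Maschke's theorem, $R$ is a product of fields, and we may choose the $s_i$ in each factor separately. In a fixed factor, each $I_i$ is either zero or the whole field. If none is zero, take all $s_i=1$. Otherwise, fix $l$ with $I_l=0$ and take $s_i=[cg_{il}]$. The required congruence is then (3).

*Case 2: $p=2$.* Let $\varepsilon\colon R\to\mathbb F_2$ be the ring homomorphism that sums the coefficients, and let $I$ be its kernel. Squaring is additive in $R$ and $|A|$ is a power of two, so $s^{|A|}=\varepsilon(s)$ for all $s\in R$. Hence every $s$ with $\varepsilon(s)=1$ is a unit.

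We maintain a power of two $m$ and elements $s_1,\dots,s_n$ with $\varepsilon(s_i)=1$, starting from $m=1$ and $s_1=\dots=s_n=1$. Call the pair $(i,j)$ *settled* if
$$s_i\equiv[mg_{ij}]\,s_j\pmod{I_i+I_j}.$$
By (3), $[mg_{ii}]\equiv1$ modulo $I_i$, and $[mg_{ij}][mg_{ji}]\equiv1$ modulo $I_i+I_j$. So it suffices to settle the pairs with $i>j$. *Scaling* by a power of two $N$ means replacing $m$ by $Nm$ and every $s_i$ by $s_i^N$. This keeps settled pairs settled.

We treat the pairs with $i>j$ in lexicographic order. Suppose that all pairs before $(i,j)$ are settled, and consider the error
$$\delta=s_i-[mg_{ij}]\,s_j\in I.$$
For each $l<j$, the pairs $(i,l)$ and $(j,l)$ are settled, so (3) gives $\delta\in I_i+I_j+I_l$. With $N=2^n\ge j$, it follows that
$$\delta^N\in I\cdot\prod_{l<j}(I_i+I_j+I_l)\subseteq I_i+I_j+I\,I_1\cdots I_{j-1}.$$
Choose $z\in I\,I_1\cdots I_{j-1}$ with $\delta^N\equiv z$ modulo $I_i+I_j$. Scale by $N$, and then subtract $z$ from $s_i$.

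Since $N$ is a power of two, the new error of $(i,j)$ is
$$s_i^N-z-[Nmg_{ij}]\,s_j^N=\delta^N-z,$$
written in terms of the old values. So $(i,j)$ is now settled. The only earlier pairs involving $i$ are the $(i,l)$ with $l<j$, and they remain settled because $z\in I_l$. Finally, $\varepsilon(s_i)$ is still $1$ because $z\in I$.

After $\binom n2$ steps, all pairs are settled and $m\le2^{n^3}$. Scaling by $c/m$ completes the proof. ∎

*Proof of Lemma 7.* Write $G=(V,E)$ and let $\beta$ be a haven defined on the sets of size at most $\lfloor3k/2\rfloor$. Pick $r_0\in\beta(\emptyset)$, and put $c=2^{|V|^{3k}}$ and $q=2c$. The vertex $r_0$ is not isolated, since its component $\beta(\emptyset)$ also contains $\beta(\{r_0\})$. Hence $G_0$ and $G_{cr_0}$ have the same order.

Consider a position with pebbles on $\bar a$ in $G_0$ and on $\bar b$ in $G_{cr_0}$, and let $X$ be the set of origins of $\bar a$. Call the position *safe* if there are $f\in\mathbb Z_q^E$ and $r\in\beta(X)$ with
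$$\bar b=\bar a+f\qquad\text{and}\qquad\partial f=c(r_0-r).$$
The empty position is safe, with $f=0$ and $r=r_0$. A safe position is a partial isomorphism, because shifts are automorphisms of $\widehat G$. It remains safe when pebbles are removed, because this can only enlarge $\beta(X)$. We show that Duplicator can always keep the position safe.

Suppose that Spoiler has named $p$ and $d$ and taken his pebbles. Let $Z$ be the set of origins of the remaining pebbles, and let $f$ and $r\in\beta(Z)$ witness safety. Enumerate $V^d$ as $\bar v_1,\dots,\bar v_n$, and let $X_i$ consist of $Z$ and the entries of $\bar v_i$. A union of three sets $X_i$ has size at most $(k-2d)+3d\le\lfloor3k/2\rfloor$, so $\beta$ is defined on it. Put
$$A=\{a\in\mathbb Z_q^E\mid\partial a=0,\ a|_{E(Z)}=0\},\qquad A_i=\{a\in A\mid a|_{E(X_i)}=0\}.$$
Closed walks in $\beta(Z)$ belong to $A$, and closed walks in $\beta(X_i)$ belong to $A_i$.

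*Step 1: Moving the twist.* For $i,j\in[n]$, choose

- vertices $r_i\in\beta(X_i)$ and $r_{ij}=r_{ji}\in\beta(X_i\cup X_j)$,
- a walk $f_i$ from $r$ to $r_i$ in $\beta(Z)$, and
- a walk $h_{ij}$ from $r_i$ to $r_{ij}$ in $\beta(X_i)$.

Then $g_{ij}=f_j+h_{ji}-h_{ij}-f_i$ is a closed walk in $\beta(Z)$, so $g_{ij}\in A$.

To verify (2), fix $i,j,l$ and a vertex $r^*\in\beta(X_i\cup X_j\cup X_l)$. Take a walk $w_{ij}$ from $r_{ij}$ to $r^*$ in $\beta(X_i\cup X_j)$, and likewise $w_{jl}$ and $w_{il}$. Then
$$\begin{aligned}g_{ij}+g_{jl}-g_{il}={}&(h_{il}+w_{il}-w_{ij}-h_{ij})\\&+(h_{ji}+w_{ij}-w_{jl}-h_{jl})\\&+(h_{lj}+w_{jl}-w_{il}-h_{li}).\end{aligned}$$
The three brackets are closed walks in $\beta(X_i)$, $\beta(X_j)$, and $\beta(X_l)$, respectively. Thus (2) holds. Since $n\le|V|^k$, Lemma 8 provides units $s_1,\dots,s_n$ of $R=\mathbb F_p[A]$.

Now define the shifts $\tau_i=f+cf_i$ and $\tau_{ij}=\tau_i+ch_{ij}$. They agree with $f$ on $E(Z)$ and satisfy
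$$\partial\tau_i=c(r_0-r_i),\qquad\partial\tau_{ij}=c(r_0-r_{ij}),\qquad\tau_j-\tau_{ij}=cg_{ij}-ch_{ji}.\tag{4}$$

*Step 2: The partitions.* Let $\Omega_i$ and $\Omega_i'$ be the sets of $d$-tuples with origin $\bar v_i$ in $G_0$ and in $G_{cr_0}$, respectively. By (S2), these sets are invariant under $A$. Since $r_i\notin X_i$ and $r_{ij}\notin X_i\cup X_j$, (S2) and (4) also show that $\tau_i$ maps $\Omega_i$ bijectively to $\Omega_i'$, and that $\tau_{ij}$ maps $\Omega_i\times\Omega_j$ bijectively to $\Omega_i'\times\Omega_j'$.

Duplicator partitions the $2d$-tuples of both graphs into their $A$-orbits. She matches an orbit $P\subseteq\Omega_i\times\Omega_j$ with $P'=P+\tau_{ij}$. This is a bijection between the orbits, as shifts commute.

Any tuples that Spoiler selects in $P$ and $P'$ differ by the shift $\tau_{ij}+a$ for some $a\in A$. This shift agrees with $f$ on $E(Z)$, and $\partial(\tau_{ij}+a)=c(r_0-r_{ij})$. The origins of all pebbles now form the set $X_i\cup X_j$. So $\tau_{ij}+a$ and $r_{ij}$ witness that the new position is safe.

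*Step 3: The matrix.* We work in the $\mathbb F_p$-vector space with basis $V(\widehat G)^d$. Write $[x]$ for the linear map induced by the shift $x\in\mathbb Z_q^E$, and pad the matrices $\chi^P$ with zeros so that they act on this space. Then
$$\chi^{P+x}=[x]\,\chi^P\,[-x].$$
Let $W_i$ and $W_i'$ be the subspaces spanned by $\Omega_i$ and $\Omega_i'$. They are $R$-modules. By (S1), the ideal $I_i$ annihilates $W_i$, and every $[\pm ch_{ij}]$ acts as the identity on $W_i$. Duplicator plays the map $S\colon\bigoplus_iW_i\to\bigoplus_iW_i'$ given by
$$Sy=[\tau_i]\,s_i\,y\qquad\text{for }y\in W_i.$$
It is invertible, since $s_i$ is a unit and $[\tau_i]$ maps $W_i$ isomorphically onto $W_i'$.

Let $P\subseteq\Omega_i\times\Omega_j$ be an orbit. Both $S\chi^P$ and $\chi^{P'}S$ vanish on $W_l$ for $l\ne j$. The matrix $\chi^P$ maps $W_j$ into $W_i$, and it commutes with $R$ because $P$ is $A$-invariant. Consequently, $\chi^P\xi y=0$ for all $\xi\in I_i+I_j$ and $y\in W_j$. For $y\in W_j$, we obtain
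$$\begin{aligned}\chi^{P'}Sy&=[\tau_{ij}]\,\chi^P\,[\tau_j-\tau_{ij}]\,s_j\,y\\&=[\tau_i]\,\chi^P\,[cg_{ij}]\,s_j\,y\\&=[\tau_i]\,\chi^P\,s_i\,y\\&=[\tau_i]\,s_i\,\chi^P y\;=\;S\chi^Py.\end{aligned}$$
The second equality uses (4) and the trivial actions of $[-ch_{ji}]$ on $W_j$ and of $[ch_{ij}]$ on $W_i$. The third uses the congruence from Lemma 8. So Duplicator's move is legal, and she wins the game. ∎

## 5 Comonads

Theorem 2 is derived from Theorem 1 as in [14], by means of the following result. We refer to [19] for the definition of finite rank.

**Theorem 9** ([7, 19]). *For every finite-rank comonad on the category of all, possibly infinite, graphs, there is a class $\mathcal F$ of finite graphs such that co-Kleisli isomorphism of finite graphs coincides with $\equiv_{\mathcal F}$.*

*Proof of Theorem 2.* By Theorem 9, such a comonad would yield a class $\mathcal F$ as excluded by Theorem 1. ∎

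## 6 Conclusion

We have reduced Theorem 1 to a lemma on units in group algebras and a robber strategy on the base graph. The proof also shows that $\hom(F,\cdot)$ can be invariant under $\equiv^{\mathrm{IM}}_{k,\mathbb P}$ only if $F$ has treewidth less than $\lfloor3k/2\rfloor$. Applied to a complete graph, Lemmas 5 and 7 reprove the theorem of Dawar, Grädel, and Lichter [3] that no $\equiv^{\mathrm{IM}}_{k,\mathbb P}$ is isomorphism. Applied to a grid, they give the planar examples needed in [14].

Our modulus $2c$ is very large and, unlike the one in [13], depends on the size of the base graph. It would be interesting to know how small $c$ can be in Lemma 8, and exactly which homomorphism counts are invariant under $\equiv^{\mathrm{IM}}_{k,\mathbb P}$. One may also ask which of the axioms for homomorphism indistinguishability relations in [9] fail for this relation.
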